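\documentclass[prl,amsmath,amssymb,preprint]{revtex4}
\usepackage{bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\TB}{T_{\rm BEC}}
\newcommand{\TG}{T_{\rm GHZ}}

\begin{document}

\title{Entangling separated neutral atoms in a time independent of their number.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the time needed to entangle $N$ separately trapped
bosons scales with $N$, when tunneling is fast and the on-site
interaction $U$ is the limiting resource. A Mott state can be converted
into $N$ atoms in a single well, or into a cat state of $N$ spatially
separated atoms, with unit fidelity in a time of order $1/U$ that does
not grow with $N$. Earlier unitary schemes take a time at least
logarithmic in $N$. The procedure uses a fixed repulsive interaction,
needs no measurements or additional atoms, and can be made insensitive
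to static asymmetry of the wells. We prove that the scaling is optimal
for both tasks. For the first, the minimal time converges to $\tau/U$
with $1\le\tau<\infty$.
\end{abstract}

\maketitle

When $N$ particles are in a superposition of all taking a left path and
all taking a right path, fringes appear in the $N$-fold coincidence
signal and in no smaller one~\cite{ghz93}. Such
Greenberger-Horne-Zeilinger (GHZ) states are used in tests of local
realism and in phase measurements at the Heisenberg limit. They are
destroyed by the loss of one particle, so the size that can be reached
depends on how quickly they are made. For bosonic atoms in optical
microtraps, tunneling provides beamsplitters and larger single-particle
networks~\cite{tweezers}. Deterministic preparation of a GHZ state also
requires collisions, and an atom collides only with those that share its
well, at a rate set by the on-site energy $U$.

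Dudarev, Diener, Wu, Raizen, and Niu~\cite{dudarev} proposed a
four-stage interferometer made of these ingredients. Separate atoms are
fused into one well, the well is split under attractive interaction,
each half is divided into $N$ wells, and the paths are recombined. Their
steps are slow ramps, studied numerically for three atoms. Asymmetry of
the wells confines the ramp speed to a window that closes with growing
$N$ at fixed trap parameters, and the serial variant they suggest for
large $N$ takes $\log_2N$ rounds. To our knowledge no unitary scheme has
removed this logarithm. A circuit of collisional gates~\cite{jaksch}
needs at least $\log_2N$ layers. Collective methods give approximate
cat~\cite{micheli} or twin-Fock~\cite{duan} states quickly, but they
start from a condensate. For qubits with all pair couplings bounded by
$g$, GHZ encoding takes a time at least of order
$\ln N/(Ng)$~\cite{review,yin}, which Shou {\it et al.}~\cite{shou}
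recently attained with fidelity $1-o(1)$. At occupations of order one
the total coupling $Ng$ of an atom is of order $U$, so this again
corresponds to $\ln N/U$. Kuwahara, Vu, and Saito~\cite{kuwahara} showed
that bosons can outrun qubit speed limits by piling up on a few sites.
They use bounded tunneling and engineered interactions, and obtain times
polynomial in the distance. Deterministic bunching by nonlinear
interactions has also been studied~\cite{adhikary}. In this letter we
show that two wells can be fused exactly in a time that {\it decreases}
with the number of atoms they hold. The durations of the $\log_2N$
rounds then have a bounded sum, and the whole interferometer runs in
constant time. We also prove that no protocol has a better scaling.

We keep one orbital per well and set $\hbar=1$, so that
\begin{equation}\label{H}
H(t)=\sum_{x,y}h_{xy}(t)\,a_x^\dagger a_y+H_U,\qquad
H_U=\frac U2\sum_x n_x(n_x-1).
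\end{equation}
The interaction $U>0$ is fixed and always on. The control is the
piecewise constant Hermitian matrix $h(t)$ of tunneling amplitudes and
well depths, acting on any finite number $M$ of wells. As in
Refs.~\cite{yin,shou}, single-particle terms may be arbitrarily strong.
The times below therefore measure the cost of the interaction and not
that of transporting atoms. Stage I takes the Mott-insulator (MI) state
of $N\ge2$ atoms to the state with all of them in one well (BEC state),
\begin{equation}
\ket{w_1w_2\ldots w_N}\rightarrow\ket{w\,w\ldots w}.
\end{equation}
Let $\TB(N)$ be the infimum of the durations of all protocols that do
this exactly, up to a global phase. Our first result is that the
following limit exists:
\begin{equation}\label{main1}
\lim_{N\to\infty}U\,\TB(N)=\tau,\qquad 1\le\tau<\infty .
\end{equation}

Stage II turns the BEC state into
$(\ket{L\ldots L}+\ket{R\ldots R})/\sqrt2$. Stage III undoes stage I on
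both sides, which gives
\begin{equation}\label{ghz}
\ket{{\rm GHZ}}=\frac{\ket{L_1L_2\ldots L_N}+\ket{R_1R_2\ldots R_N}}{\sqrt2}.
\end{equation}
Stage IV needs no interaction. A phase $\phi_i$ and a beamsplitter are
applied to each pair $L_i,R_i$, and the product of the $N$ outcomes
$\pm1$ oscillates with $\sum_i\phi_i$ at full contrast. Let $\TG(N)$ be
the infimum of the durations of all protocols that lead exactly from the
MI state to (\ref{ghz}), whether or not they pass through the BEC state.
Our second result is that, for an absolute constant $c>0$ and all large
$N$,
\begin{equation}\label{main2}
c\le U\,\TG(N)\le 2U\,\TB(N)+O(N^{-1/3}).
\end{equation}
We derive the upper bounds first and then the lower bounds.

We begin with the effective interactions that are available. A short,
strong pulse of $h$ applies any unitary transformation of the $M$ modes
in an arbitrarily short time, and we call this a kick. Control of the
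well depths and of tunneling between neighbors on a line
suffices~\cite{reck}. Waiting between a kick $K$ and its inverse gives
evolution under $K^\dagger H_UK$. By the Trotter formula, rapid
alternation gives any weighted average of such operators, plus any
one-body term, at no cost in time~\cite{viola,liu}. Disjoint groups of
wells are controlled independently. We calculate in this limit and
return afterwards to exact protocols with finite $h$.

A pair of wells carries a spin $\bm J$ with $J_z=(n_1-n_2)/2$ and
$J_+=a_1^\dagger a_2$. We write $\simeq$ for equality up to a function
of the total atom numbers of the pairs involved. These numbers are
conserved while the average is applied, so such terms give only phases.
On one pair $H_U\simeq UJ_z^2$. Averaging over three orthogonal axes
gives $U\bm J^2/3\simeq0$, which keeps the pair idle. A different
average is
\begin{equation}\label{one}
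\frac{2U}3\Big(\frac{J_x+J_z}{\sqrt2}\Big)^2+\frac U3J_y^2
\simeq\frac U3\,(J_xJ_z+J_zJ_x).
\end{equation}
Now take a second pair, wells 3 and 4, with spin $\bm S$. Kick to the
modes $(a_1\pm e^{i\phi}a_3)/\sqrt2$ and $(a_2\pm e^{i\phi}a_4)/\sqrt2$,
and average over $\phi=0,\pi/2$. The result is
\[
\frac U4\sum_{x=1}^4n_x(n_x-1)+U(n_1n_3+n_2n_4)
\simeq\frac U2(J_z^2+S_z^2)+2UJ_zS_z .
\]
Kicks within each pair replace $(J_z,S_z)$ by $(J_\mu,\pm S_\mu)$. We
give each axis $\mu=x,y,z$ the weight $1/3$ and mix the two signs as we
please. This yields
\begin{equation}\label{two}
\frac{2U}3\sum_\mu\lambda_\mu J_\mu S_\mu
\qquad\text{for any }\lambda_\mu\in[-1,1].
\end{equation}

These interactions move single atoms exactly, at Bose-enhanced rates.
Let $\ket{p,q}$ be a number state of a pair, and put $t_0=3\pi/(2U)$.
For a pair with $n$ atoms, add $-(U/3)(n-3)J_x$ to (\ref{one}). The only
nonzero matrix elements connect $\ket{n-j,j}$ with $\ket{n-j-1,j+1}$,
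and they equal $(U/3)(1-j)\sqrt{(n-j)(j+1)}$. The element with $j=1$
vanishes, as in the photon blockade of Ref.~\cite{lingenfelter}. The
first two states thus form a closed two-level system, and
\begin{equation}\label{extract}
\ket{n,0}\leftrightarrow\ket{n-1,1}\qquad\text{in time }t_0/\sqrt n .
\end{equation}
This extracts one atom from a well, or absorbs one into it.

We use the extracted atom as a helper. Place it in well $\w c$ of a pair
$(\w d,\w c)$, so that $S_z=-1/2$. The choice $\bm\lambda=(1,1,0)$ in
(\ref{two}) gives $(U/3)(J_+S_-+J_-S_+)$, which couples $\ket{p,q;\w c}$
only to $\ket{p-1,q+1;\w d}$. After a $\pi$ pulse we kick the helper
back to $\w c$, and obtain
\begin{equation}\label{ferry}
\ket{p,q}\rightarrow\ket{p-1,q+1}\qquad\text{in time }t_0/\sqrt{p(q+1)}.
\end{equation}
We say that the helper ferries one atom. The step is a number-conserving
form of the Jaynes-Cummings ladder of Ref.~\cite{law}. If the helper
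sits in a third well $\w e$, the pair $(\w d,\w c)$ is empty and the
same pulses move nothing.

Consider now stage I. Its basic step is to merge two wells $\w a,\w b$,
that is, $\ket{m_1,m_2}\to\ket{n,0}$ with $m_1\ge m_2\ge1$ and
$n=m_1+m_2$. The direct way is to take a helper from $\w b$, ferry the
rest of $\w b$ into $\w a$, and absorb the helper. This takes at most
\begin{equation}\label{slow}
t_0\Big[\frac1{\sqrt{m_2}}+\sum_{j=1}^{m_2-1}\frac1{\sqrt{j(n-j)}}
+\frac1{\sqrt n}\Big]
\le t_0\Big[\frac\pi2+\frac1{\sqrt{m_2}}+\frac1{\sqrt n}\Big].
\end{equation}
A binary tree of such merges still costs a time of order $\ln N/U$. We
need a merge that becomes faster as $n$ grows. It must also remain
exact: about $N/n$ merges run in parallel, so a nonzero error depending
only on $n$ would ruin the fidelity as $N\to\infty$. We build it from a
fast controlled phase, a number-selective reflection, and amplitude
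amplification.

To obtain the controlled phase, let $r=\lfloor n^{3/4}\rfloor$ and take
$n$ so large that $2r+1\le n/4$. Extract a helper from $\w a$ and ferry
$r$ atoms from $\w a$ into each of two reservoirs $\w f,\w g$. Well
$\w a$ keeps at least $n/4$ atoms, so this takes at most
$t_0(\sqrt{2/n}+8\sqrt{r/n})=O(n^{-1/8})/U$. The pair $(\w a,\w b)$ is
left in $\ket{p,q}$ with $p=m_1-2r-1$ and $q=m_2$, and we put $m=p+q$.
Regard the helper as a qubit with states $\w e$ and $\w c$, which kicks
rotate freely. For a chosen integer $m_0\in[0,m]$ let $y=n_{\w a}-m_0$.
We implement
\begin{equation}\label{phase}
\Phi(\theta)=\exp(i\theta\,y\,n_{\w c}),\qquad|\theta|\le\pi,
\end{equation}
on an arbitrary state of the qubit and the $m$ atoms. First, with
$(\w a,\w b)$ idle, ferry $k=\lfloor\sqrt r\rfloor$ atoms from $\w g$ to
$\w f$. The reservoir pair now has $S_z=k$ if the helper is in $\w c$
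and $S_z=0$ if it is in $\w e$. Second, couple $(\w a,\w b)$ to the
reservoirs by $\mp(2U/3)J_zS_z$ for a time $3|\theta|/(2Uk)$. Third,
ferry the $k$ atoms back. The reservoirs return to $\ket{r,r}$. All
phases other than (\ref{phase}) depend only on the qubit and are removed
by a kick. The duration is at most
\begin{equation}\label{phasetime}
t_0\Big[\frac1k+\frac{2k}{r-k}\Big]=O(n^{-3/8})/U .
\end{equation}
The idea of amplifying a control qubit, using it, and undoing the
amplification appears in Refs.~\cite{yin,shou}, where squeezing does it
approximately. Ferrying does it exactly.

Next we use $O(\ln^2n)$ gates $\Phi$ to reverse the sign of the single
number state with $y=0$. The construction adapts Barrington's commutator
method~\cite{barrington}. For integers $0\le j<l$ and $R\in SU(2)$, call
a sequence of gates $\Phi$ and qubit rotations a $(j,l,R)$ test if its
action on the qubit is
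\[
R\quad\text{when }2^l\mid y,\qquad
1\quad\text{when }2^j\mid y\text{ but }2^l\nmid y .
\]
Nothing is required for other $y$. Every $R$ is conjugate to some
$e^{i\chi\sigma_x}$, so it is enough to construct tests for these. When
$2^j\mid y$, the gate $\Phi(\pi/2^j)$ acts as $1$ or $\sigma_z$
according to the parity of $y/2^j$. Hence
\[
e^{i\chi\sigma_x/2}\,\Phi(\pi/2^j)\,e^{i\chi\sigma_x/2}\,\Phi(-\pi/2^j)
\]
is a $(j,j+1,e^{i\chi\sigma_x})$ test. To combine tests, write
$e^{i\chi\sigma_x}=R'R''R'^{-1}R''^{-1}$ with $R'=e^{i\chi\sigma_x/2}$
and $R''=i\sigma_z$. If $A'$ is a $(j,j',R')$ test and $A''$ is a
$(j',l,R'')$ test, then $A'A''A'^{-1}A''^{-1}$ is a
$(j,l,e^{i\chi\sigma_x})$ test. Indeed, if $2^j\mid y$ but
$2^l\nmid y$, then $A'$ or $A''$ acts as the identity, and so does their
commutator. Inverses are available because
$\Phi(\theta)^{-1}=\Phi(-\theta)$. Doubling $l-j$ multiplies the number
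of gates by four. Let $l$ be the least power of two above $\log_2m$.
Since $|y|\le m<2^l$, the $(0,l,-1)$ test gives $-1$ for $y=0$ and $+1$
otherwise. It leaves the helper unchanged and uses $2l^2$ gates $\Phi$.

The merge is completed by exact amplitude amplification~\cite{brassard},
which has been applied to Dicke and Fock states in cavity
systems~\cite{nagib,fock}. A kick $K$ on $(\w a,\w b)$ with transmission
$u$ gives $|\bra{p,q}K\ket{m,0}|^2=\binom mp u^p(1-u)^q$. This vanishes
at $u=1$. At $u=p/m$ it is at least $\sqrt{m/(8pq)}\ge(2m)^{-1/2}$, by
the standard Stirling bound on binomial coefficients. With
$\ell=\lceil(\pi/4)(2m)^{1/4}\rceil$ we can therefore choose $u$ so that
\[
|\bra{p,q}K\ket{m,0}|=\sin\vartheta,\qquad\vartheta=\frac\pi{4\ell+2}.
\]
The reflection with $m_0=m$, conjugated by $K$, reverses the sign of
$K\ket{m,0}$. The one with $m_0=p$ reverses the sign of $\ket{p,q}$.
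Applied in this order they rotate the plane of the two states by
$2\vartheta$, up to a sign. Since $(2\ell+1)\vartheta=\pi/2$, $\ell$
repetitions take $\ket{p,q}$ exactly to $K\ket{m,0}$. We then undo $K$,
ferry the reservoirs into $\w a$, and absorb the helper. By
(\ref{phasetime}) the $4\ell l^2$ gates take $O(n^{-1/8}\ln^2n)/U$,
which dominates the total. Using (\ref{slow}) for the finitely many
small $n$, we find an absolute constant $C$ such that every merge of $n$
atoms takes at most
\begin{equation}\label{fast}
C\,n^{-1/9}/U .
\end{equation}

We can now sum over the rounds. Fix $n$ and write $N=\nu n+s$ with
$0\le s<n$. Convert $\nu$ groups of $n$ atoms in parallel, in a time
arbitrarily close to $\TB(n)$, where $\TB(1)=0$. Merge the resulting
blocks along a binary tree in which a node of $\nu'$ blocks has children
of $\lfloor\nu'/2\rfloor$ and $\lceil\nu'/2\rceil$ blocks. Each merge
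starts when both children are ready, and a waiting number state only
acquires a phase. A parent is at least $3/2$ times as large as either
child. By (\ref{fast}), every path from a leaf to the root thus takes at
most $C'n^{-1/9}/U$, with $C'=C\sum_{j\ge1}(2/3)^{j/9}$. The last $s$
atoms are absorbed one at a time by (\ref{extract}). Therefore
\begin{equation}\label{tree}
U\,\TB(N)\le U\,\TB(n)+C'n^{-1/9}+\frac{3\pi s}{2\sqrt{\nu n}}.
\end{equation}
The choice $n=1$ gives $\TB(N)\le C'/U$ for every $N$. For general $n$,
letting $N\to\infty$ gives $\limsup_NU\TB(N)\le U\TB(n)+C'n^{-1/9}$.
Taking the lower limit in $n$ shows that the limit (\ref{main1}) exists
and is finite.

Stage III takes the same time as stage I and needs no change in the sign
of $U$. Since $H_U$ is real in the number basis, replacing $h(t)$ by the
transpose of $h(T-t)$ transposes the evolution operator of a protocol of
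duration $T$. The new protocol takes the BEC state to the MI state. We
run it on the left and right wells at once, and it has no effect on the
side that is empty.

In stage II all atoms start in $L$. Extract a helper and kick it into an
equal superposition of $\w e$ and $\w c$. Ferry
$k=\lfloor N^{1/3}\rfloor$ atoms from $L$ into well $\w f$ of an empty
pair $(\w f,\w g)$. This happens only in branch $\w c$, where that pair
acquires $S_z=k/2$. Couple $(L,R)$ to it by $(2U/3)J_xS_z$ for a time
$2t_0/k$. In branch $\w c$ this is a $\pi$ rotation that moves the
remaining atoms to $R$, and in branch $\w e$ it does nothing. Ferry the
$k$ atoms from $\w f$ to $R$. Finally apply (\ref{extract}) with $n=N$
to both $(L,\w e)$ and $(R,\w c)$. In each branch one of these pairs is
in $\ket{N-1,1}$ and the other is empty. After a kick that corrects the
relative phase we have the exact cat state, in a time at most
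\begin{equation}
t_0\Big[\frac2{\sqrt N}+4\sqrt{\frac k{N-k}}+\frac2k\Big]=O(N^{-1/3})/U .
\end{equation}
This gives the upper bound in (\ref{main2}), and a bound on $U\TG(N)$
that is uniform over all $N\ge2$.

It remains to pass from the Trotter limit to exact protocols with finite
$h$. Fix $N\ge2$ and $M\ge3$, and suppose that a target $\ket\Psi$ can
be approached arbitrarily closely in times arbitrarily close to $T$. We
use two known results. First, passive transformations of $M\ge3$ modes,
together with any Hamiltonian that is not a one-body operator, generate
all unitaries on the $N$-boson space (Theorem 2 of
Ref.~\cite{oszmaniec}). The Lie algebra generated by the Hamiltonians
(\ref{H}) therefore contains all traceless Hermitian operators. Second,
when vector fields and their Lie brackets span every tangent space, the
set reachable from a point within any time $\epsilon>0$ has nonempty
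interior~\cite{krener}. Applied backwards in time, this gives an open
set $\mathcal O$ of states that can be steered exactly to $\ket\Psi$
within time $\epsilon$.

We must show that $\mathcal O$ can be reached. By Schur's lemma the
uniform average of $K^\dagger H_UK$ over all kicks is a constant, and by
Carath\'eodory's theorem it equals a finite weighted average. After an
overall conjugation one of its terms is $\gamma H_U$ with $\gamma>0$,
and the others sum to a constant minus $\gamma H_U$. Any protocol can
thus be approximately reversed with a slowdown of at most $1/\gamma$.
From a state close enough to $\ket\Psi$ we can therefore enter
$\mathcal O$ in a time arbitrarily close to $\epsilon/\gamma$, and then
finish exactly. Since $\epsilon$ is arbitrary, the infimum over exact
protocols is at most $T$. This completes the upper bounds.

We turn to the lower bounds. They hold for any $M$ and $h(t)$. They also
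allow $U$ to be replaced by piecewise constant $U_x(t)$ with
$|U_x|\le U$, and so cover protocols that change the sign of the
interaction. For stage I we follow the largest fidelity $\Lambda(t)$
with a condensate in any orbital, the quantity behind the geometric
measure of entanglement~\cite{wei}. To the state
$\sum_{\bm n}\psi_{\bm n}\ket{\bm n}$ associate the homogeneous
polynomial
\[
F(z)=\sqrt{N!}\sum_{\bm n}\psi_{\bm n}\prod_x\frac{z_x^{n_x}}{\sqrt{n_x!}},
\qquad\Lambda=\max_{\|z\|=1}|F(z)|^2 .
\]
The Schr\"odinger equation reads
$i\dot F=\sum h_{xy}z_x\partial_yF+\frac12\sum U_xz_x^2\partial_x^2F$.
Let $z$ be a maximizer and $v\perp z$. Expanding
$|F(z+\zeta v)|^2\le\Lambda(1+|\zeta|^2\|v\|^2)^N$ to second order in
the complex number $\zeta$ gives
\begin{equation}\label{hess}
\partial_vF=0,\qquad|\partial_v^2F|\le N\|v\|^2|F| .
\end{equation}
Write the unit vector of well $x$ as $\bar z_xz+v_x$, with $v_x\perp z$
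and $\|v_x\|\le1$. Homogeneity and (\ref{hess}) give
\[
\partial_xF=N\bar z_xF,\qquad
\partial_x^2F=N(N-1)\bar z_x^2F+\partial_{v_x}^2F .
\]
The tunneling term and the term of order $N^2$ therefore contribute real
numbers to $i\dot F/F$, and do not change $|F|$. The function
$\Lambda(t)$ is Lipschitz, and at almost every time its derivative
equals that of $|F(z)|^2$ at a maximizer. Hence
\[
\frac{\dot\Lambda}\Lambda=\sum_xU_x\,{\rm Im}\,
\frac{z_x^2\,\partial_{v_x}^2F}F\le UN\sum_x|z_x|^2=UN .
\]
For the MI state $F=\sqrt{N!}\,z_1\cdots z_N$, so that
\begin{equation}\label{Lambda}
\Lambda(t)\le\frac{N!}{N^N}\,e^{NUt}.
\end{equation}
At any fixed $Ut<1$ the fidelity with every condensate is exponentially
small in $N$. This proves $\tau\ge1$ and completes (\ref{main1}).

The same quantity cannot bound $\TG$, because each branch of (\ref{ghz})
is itself a Mott state. We show instead that one of the two branches
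cannot be populated in a short time $T$. Pass to the interaction picture
with respect to $h$. The Hamiltonian becomes
$\frac12\sum_xU_x\,a^\dagger(e_x)^2a(e_x)^2$, where the $e_x(t)$ form an
orthonormal basis of orbitals and $a(f)$ annihilates an atom in orbital
$f$. For a subspace $X$ of orbitals, let $P_X$ be its projector, $N_X$
the number of atoms in it, and $\Pi_X$ the projector on Fock space onto
states with no atom outside it. Let $V$ be spanned by the $N$ initially
occupied orbitals. At time $T$ the branches of the target are Mott
states on two orthogonal subspaces. One of these, $W$, has
${\rm tr}\,P_VP_W\le N/2$, and we call its branch $\ket W$. Let $Y$ be
the orthogonal complement of $V$ in $V+W$, so that $\dim Y\le N$, and
put
\[
\eta=\tfrac1{50},\qquad B=(1-\eta)P_Y,\qquad G=(1-\eta)^{N_Y}\Pi_Y .
\]
Then $Ga^\dagger(f)=a^\dagger(Bf)G$, and $G$ is the normal-ordered form
of $\exp[-a^\dagger(1-B)a]$. With $D$ the Glauber displacement operator
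and $f=(1-B)\beta$, it follows that
\begin{equation}\label{disp}
D(\beta)GD^\dagger(\beta)=e^{-\langle f,(1-B)^{-1}f\rangle}\,
e^{a^\dagger(f)}\,G\,e^{a(f)} .
\end{equation}
We follow the peak of a Husimi function that has been smoothed along
$Y$,
\begin{equation}
Q(t)=\max_\alpha\,\bra{\psi(t)}D(\alpha)GD^\dagger(\alpha)\ket{\psi(t)}.
\end{equation}
By (\ref{disp}) the function of $\alpha$ is a nonzero polynomial times a
decaying Gaussian, so the maximum is attained and positive. At $t=0$ it
is the product of $|\alpha_i|^2e^{-|\alpha_i|^2}$ over the occupied
wells and a Gaussian of unit height in the other variables. Thus
$Q(0)=e^{-N}$.

To bound the growth of $Q$, let $\alpha$ be a maximizer and
$\varphi=D^\dagger(\alpha)\psi/\sqrt Q$. In the positive semidefinite
product $\langle\xi,\xi'\rangle_G=\bra\xi G\ket{\xi'}$ we have
$\|\varphi\|_G=1$. Maximality and (\ref{disp}) give, for all $f$ and
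complex $\zeta$,
\[
\|e^{\zeta a(f)}\varphi\|_G^2\le e^{|\zeta|^2\|f\|^2/\eta}.
\]
The term of first order in $\zeta$ must vanish. Cauchy's estimate on the
circle $|\zeta|^2=j\eta/\|f\|^2$ bounds the $j$th derivative. With
$\sigma=\sqrt{e/\eta}$ we obtain
\begin{equation}\label{moments}
\langle\varphi,a(f)\varphi\rangle_G=0,\qquad
\|a(f)^j\varphi\|_G\le(\sigma\|f\|)^j\quad(j=1,2).
\end{equation}
Abbreviate $a_x=a(e_x)$, $b_x=a(Be_x)$, and
$\alpha_x=\langle e_x,\alpha\rangle$. Since $\psi$ has exactly $N$
atoms,
\[
N=\sum_x\langle(b_x+\alpha_x)\varphi,(a_x+\alpha_x)\varphi\rangle_G
=\|\alpha\|^2+\bra\varphi G\sum_xa_x^\dagger a_x\ket\varphi
\ge\|\alpha\|^2 .
\]
The last step holds because $G$ is positive and commutes with the number
operator. All maximizers lie in a fixed ball, so $Q$ is Lipschitz, and
at almost every time
\begin{equation}
\frac{\dot Q}Q=\sum_xU_x\,{\rm Im}\,
\langle(b_x+\alpha_x)^2\varphi,(a_x+\alpha_x)^2\varphi\rangle_G .
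\end{equation}
In each inner product the term $|\alpha_x|^4$ is real, and the terms
cubic in $\alpha_x$ vanish by (\ref{moments}). Put
$\rho_x=\|Be_x\|\le1$. By (\ref{moments}) and the Cauchy-Schwarz
inequality, the other terms have total modulus at most
\[
2\sigma^2|\alpha_x|^2
+(2\sigma|\alpha_x|\rho_x+\sigma^2\rho_x^2)(2\sigma|\alpha_x|+\sigma^2)
\le2\sigma^2|\alpha_x|^2+(2\sigma|\alpha_x|+\sigma^2\rho_x)^2 .
\]
Both $\sum_x|\alpha_x|^2$ and $\sum_x\rho_x^2={\rm tr}\,B^2$ are at most
$N$. Therefore
\begin{equation}\label{Qbound}
Q(T)\le e^{-N+\kappa NUT},\qquad\kappa=2\sigma^2+(2\sigma+\sigma^2)^2 .
\end{equation}

We now convert (\ref{Qbound}) into a bound on the fidelity. Average
$D(\alpha)GD^\dagger(\alpha)$ over $\alpha\in V$ with the density
$(2/\pi)^Ne^{-2\|\alpha\|^2}$. This replaces the vacuum projector on $V$
by a thermal state with mean occupation $1/2$, and so
\[
(2/3)^N\,\bra{\psi(T)}3^{-N_V}(1-\eta)^{N_Y}\Pi_{V+Y}\ket{\psi(T)}\le Q(T).
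\]
Let $\Pi$ project onto the states with all $N$ atoms in $V+Y$ and
$N_V\le0.51N$. We have $0.51\ln3+\ln(3/2)-\ln(1-\eta)<0.986$. For
$UT\le c\equiv1/(100\kappa)$ it follows that
$\|\Pi\psi(T)\|\le e^{-N/500}$.

The branch $\ket W$, on the other hand, lies almost entirely in the
range of $\Pi$. All its atoms are in $V+Y$, and the mean of $N_V$ is
${\rm tr}\,P_VP_W\le N/2$. In a basis that extends its occupied
orbitals, the states $a_j^\dagger a_i\ket W$ with $i$ occupied and
$j\ne i$ are orthogonal and have squared norm at most 2. The variance of
$N_V$ is thus at most $2\,{\rm tr}\,P_VP_W\le N$, and Chebyshev's
inequality gives $\|(1-\Pi)\ket W\|\le100/\sqrt N$. The squared
amplitudes of $\psi(T)$ on the two branches sum to at most one. Hence,
for $UT\le c$,
\begin{equation}\label{ghzbound}
|\langle{\rm GHZ}\ket{\psi(T)}|^2\le\frac12+|\langle W\ket{\psi(T)}|
\le\frac12+\frac{100}{\sqrt N}+e^{-N/500}.
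\end{equation}
At large $N$ this is no better than the value $1/2$ given by a single
unentangled branch. This completes (\ref{main2}).

Static asymmetry of the wells, which sets the lower end of the velocity
window in Ref.~\cite{dudarev}, does not limit $N$ here. Suppose that
(\ref{H}) contains unknown offsets $\sum_x\varepsilon_xn_x$ with
$|\varepsilon_x|\le E$. Approximate the protocol by kicks and waiting
periods. Divide each waiting period into $jM$ equal parts, each followed
by a cyclic permutation of the wells. The permutation commutes with
$H_U$, and as $j\to\infty$ it averages the offsets to a multiple of the
total atom number~\cite{viola}, uniformly in the $\varepsilon_x$. For
any $N$, $E$, and $\delta>0$, one protocol therefore reaches fidelity
$1-\delta$ for all such offsets, with an arbitrarily small increase in
duration.

Finally, we comment on the scope of these results, whose time scales are
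collected in Table~\ref{tab}. A uniform one-body loss rate $\Gamma$
multiplies the fidelity by $e^{-N\Gamma T}$. By (\ref{main2}) and
(\ref{ghzbound}), the largest GHZ state that can be made with a fixed
fidelity between $1/2$ and $1$ has $N$ of order $U/\Gamma$ when this
ratio is large, and logarithmic-time schemes fall short of this by a
factor of order $\ln(U/\Gamma)$. The model (\ref{H}) requires $NU$ and
the kick rates to be small compared with the level spacing of a well,
and it omits three-body loss. We have not optimized the constants. The
fast merge overtakes the direct one (\ref{slow}) only at atom numbers
far beyond present experiments, and our value of $c$ is only about
$4\times10^{-7}$. The value of $\tau$, and whether $U\TG(N)$ also
converges, remain open.

\begin{table}[h]
\caption{\label{tab}Durations of the operations, with $t_0=3\pi/(2U)$.
The last row is the optimal time, and the others are those of the
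constructions in the text.}
\begin{ruledtabular}
\begin{tabular}{lc}
Operation & Duration\\
\hline
Extract one of $n$ atoms & $t_0/\sqrt n$\\
Ferry $\ket{p,q}\to\ket{p-1,q+1}$ & $t_0/\sqrt{p(q+1)}$\\
Merge two wells with $n$ atoms in total & $O(n^{-1/8}\ln^2n)/U$\\
Stage II & $O(N^{-1/3})/U$\\
Stage I or III & $[\tau+o(1)]/U$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
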